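\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\veps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{The exact decay rate of Diffraction Managed Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

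\begin{abstract}
We determine the decay rate of solitons of the diffraction managed discrete non-linear Schr\"odinger equation with vanishing average diffraction. For every non-trivial integrable diffraction profile and every non-zero soliton $f$ we show that $\limsup_{x\to\pm\infty}(|x|!\,|f(x)|)^{1/|x|}=\tau$, where $\tau$ is the maximal modulus of the accumulated diffraction. Apart from a parity obstruction, this is a true limit along a set of density one. We also find the next term: in the same sense, $|f(x)|=\frac{\tau^{|x|}}{|x|!}\exp((\beta+o(1))|x|^{1/3})$ with an explicit constant $\beta$ which does not depend on the soliton. We characterize the profiles for which this second formula holds. They include all profiles in $L^q$ with $q>1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Light in an array of coupled optical waveguides is modeled by the discrete non-linear Schr\"odinger equation
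\begin{equation}\label{eq:DNLS}
 i\partial_\xi u+d(\xi)\Delta u+|u|^2u=0 .
\end{equation}
Here $\xi$ is the propagation distance, $x\in\Z$ labels the waveguides, and $\Delta u(x)=u(x+1)+u(x-1)-2u(x)$. Diffraction management, proposed in \cite{ESMA00}, consists in making $d$ oscillate rapidly, $d(\xi)=\veps^{-1}\wti d(\xi/\veps)+d_{\rm av}$, where the profile $\wti d$ is locally integrable, with period one and mean zero. For small $\veps$ the slow dynamics is governed by an averaged equation, see \cite{AM01,Moeser05,Panayotaros05}, whose standing waves are called diffraction managed solitons.

We consider the case $d_{\rm av}=0$. Let $D(t)=\int_0^t\wti d(\xi)\,d\xi$ and let $\mu$ be the image under $D$ of Lebesgue measure on $[0,1]$. The solitons are the solutions $f\in l^2(\Z)$ of
\begin{equation}\label{eq:DM}
 \omega f=\int e^{-ir\Delta}\big[\,|e^{ir\Delta}f|^2e^{ir\Delta}f\,\big]\,\mu(dr).
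\end{equation}
The right hand side lies in $l^2(\Z)$, so weak and strong solutions are the same, and pairing with $f$ shows that $\omega>0$ if $f\neq0$. If $\mu$ is a point mass at $r$, then $e^{ir\Delta}f$ has finite support. We exclude this trivial case and let $\mu$ be \emph{any compactly supported probability measure which is not a point mass}. Put
\begin{equation}\label{eq:constants}
\begin{gathered}
 a=\min\supp\mu,\qquad b=\max\supp\mu,\qquad L=b-a,\\
 \tau=\max(|a|,|b|),\qquad \beta=\tfrac32L\tau^{-1/3}.
\end{gathered}
\end{equation}
In terms of the profile, $\tau=\max|D|$ and $L=\max D-\min D$.

For piecewise constant profiles, Stanislavova \cite{Stanislavova07} constructed solutions of \eqref{eq:DM} and showed that they decay faster than any power. Hundertmark and Lee \cite{HL} proved existence for general profiles and showed that every solution obeys
\[
 |f(x)|\lesssim(|x|+1)^{-\nu(|x|+1)}
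\]
for all $\nu<1/4$. Choi, Hundertmark, and Lee \cite[Theorem 1.7]{CHL} extended this to all $\nu<5/6$. To our knowledge this is the best bound so far, and no lower bound on the tails has been proved. For the analogous problem on the real line, exponential upper bounds are proved in \cite{EHL,GH}, and oscillating exponential tails were predicted by Lushnikov \cite{Lushnikov}.

Our main result gives the exact rate. To state it, normalize the solution by
\[
 F(x):=\frac{|x|!}{\tau^{|x|}}\,|f(x)|,\qquad
 F_*(x):=\begin{cases}F(x)&\text{if }a+b\neq0,\\ \max(F(x),F(x+1))&\text{if }a+b=0.\end{cases}
\]
A set $\calE\subset\Z$ has density zero if $\#(\calE\cap[-n,n])=o(n)$.

\begin{thm}[Exact decay rate]\label{thm:main}
Let $f\in l^2(\Z)$ be a non-zero solution of \eqref{eq:DM}.

{\rm(i)} There is a constant $C$ such that
\[
 |f(x)|\le C\,\frac{\tau^{|x|}}{|x|!}\exp\big(\beta|x|^{1/3}+C|x|^{1/9}\big)\quad\text{for all }x\in\Z .
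\]

{\rm(ii)} There is a set $\calE$ of density zero such that $F_*(x)^{1/|x|}\to1$ as $|x|\to\infty$, $x\notin\calE$. In particular,
\[
 \limsup_{x\to+\infty}\big(|x|!\,|f(x)|\big)^{1/|x|}
 =\limsup_{x\to-\infty}\big(|x|!\,|f(x)|\big)^{1/|x|}=\tau .
\]
\end{thm}

Our second result says exactly when the term $\beta|x|^{1/3}$ is attained as well. This depends on the decreasing function
\[
 \delta(s):=\int e^{-s(\tau-|r|)}\,\mu(dr),\qquad s\ge0 .
\]
Note that $\delta\le1$, and that $\ln\delta(s)=o(s)$ as $s\to\infty$ because $\tau$ or $-\tau$ lies in $\supp\mu$.

\begin{thm}[The second term]\label{thm:second}
Let $f\in l^2(\Z)$ be a non-zero solution of \eqref{eq:DM}. There is a set $\calE$ of density zero such that
\begin{equation}\label{eq:second}
 \ln F_*(x)=(\beta+o(1))|x|^{1/3}\quad\text{as }|x|\to\infty,\ x\notin\calE,
\end{equation}
if and only if
\begin{equation}\label{eq:H}
 \ln\delta(s)=o(s^{1/3})\quad\text{as }s\to\infty .
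\end{equation}
\end{thm}

\begin{remarks}
(i) By Theorem \ref{thm:main}, the supremum of the admissible exponents $\nu$ above equals $1$ for every non-zero solution. The constants $\tau$ and $\beta$ depend neither on $f$ nor on $\omega$.

(ii) Condition \eqref{eq:H} holds if $\wti d\in L^q([0,1])$ for some $1<q<\infty$, and so for all bounded profiles. Indeed, by H\"older's inequality, $\tau-|D|\le1/s$ on an interval of length $\gtrsim s^{-q/(q-1)}$, so $\delta(s)\gtrsim s^{-q/(q-1)}$ for large $s$. For the usual two-step profile, $\mu$ is uniform on $[0,\tau]$ and we obtain, outside a set of density zero,
\[
 |f(x)|=\frac{\tau^{|x|}}{|x|!}\exp\Big(\big(\tfrac32\tau^{2/3}+o(1)\big)|x|^{1/3}\Big).
\]
When \eqref{eq:H} fails, Theorem \ref{thm:main} still applies, but we do not identify the second term.

(iii) If $a+b=0$, one cannot in general replace $F_*$ by $F$. For $\omega=1$ and $f(x)=i^xv(x)$ with real $v$, equation \eqref{eq:DM} reads $v=\int e^{-r\partial}[(e^{r\partial}v)^3]\,\mu(dr)$, where $\partial v(x)=v(x-1)-v(x+1)$. Let $\mu$ be uniform on $[-\tau,\tau]$. Since $\partial$ anticommutes with multiplication by $(-1)^x$, the right hand side preserves the space of real sequences which vanish at all odd sites. At $\tau=0$ the indicator function of $\{0\}$ is a non-degenerate solution. The implicit function theorem then gives, for small $\tau$, a non-zero solution which vanishes at all odd sites.
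\end{remarks}

The leading order of the upper bound does not require a cubic non-linearity.

\begin{thm}[General non-linearities]\label{thm:general}
Let $p>1$ and let $P:\C\to\C$ be continuous with $|P(z)|\lesssim|z|^p$ for $|z|\le1$. If $\omega\ne0$ and $f\in l^2(\Z)$ solves
\begin{equation}\label{eq:DM-general}
 \omega f=\int e^{-ir\Delta}\big[P(e^{ir\Delta}f)\big]\,\mu(dr),
\end{equation}
then $|f(x)|\le C\frac{\tau^{|x|}}{|x|!}e^{C|x|^{1/p}}$ for some $C$ and all $x\in\Z$.
\end{thm}

Thus all $\nu<1$ are admissible for every $p>1$, whereas \cite[Theorem 1.7]{CHL} gives $\nu<1-\frac1{2p}$.

\begin{remark}
We study the generating function $N$ of $f$, which has exponential type at infinity. The use of such functions for sharp decay questions for linear discrete Schr\"odinger evolutions goes back to Jaming, Lyubarskii, Malinnikova, and Perfekt \cite{JLMP}. The main difficulty here is the lower bound. As in Titchmarsh's convolution theorem, one has to exclude that the contribution of an endpoint of $\supp\mu$ cancels. We do this by a saddle point analysis of a cubic integral equation for $N$. The integrand contains the unknown function, about whose zeros we know very little. We therefore place the saddle at points where the logarithms of the moduli of all factors can be touched from above by flat paraboloids. That most points have this property follows from the Alexandrov--Bakelman--Pucci argument of sliding paraboloids, which we borrow from elliptic regularity theory \cite{CC,Savin}.
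\end{remark}

Section \ref{sec:basic} contains the basic growth estimate for $N$ and the proof of Theorem \ref{thm:general}. In Section \ref{sec:upper} we construct a contour adapted to the cubic term and prove Theorem \ref{thm:main}(i). Section \ref{sec:lower} contains the saddle point analysis, see Proposition \ref{prop:saddle}, and gives the lower bounds along a sequence of sites. In Section \ref{sec:density} we pass to a set of density one and finish the proofs of Theorems \ref{thm:main} and \ref{thm:second}.

\section{Basic estimates}\label{sec:basic}

We begin with some notation. The letters $C,c$ denote positive constants which may change from line to line and may depend on $f,\omega,\mu$, and $P$. We write $g\lesssim h$ for $g\le Ch$, and $t_\pm=\max(\pm t,0)$. The area of a set $S\subset\C$ is $|S|$. For a sequence $g$ which decays faster than any exponential, let
\[
 \widehat g(w):=\sum_{x\in\Z}g(x)(-iw)^x,\qquad w\in\C\setminus\{0\}.
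\]
Since $\Delta$ acts on $\widehat g$ as multiplication by $-iw+i/w-2$, we have
\begin{equation}\label{eq:free}
 \widehat{e^{ir\Delta}g}(w)=e^{-2ir}e^{r\lambda(w)}\widehat g(w),\qquad\lambda(w):=w-w^{-1}.
\end{equation}
The Laurent coefficients of $e^{r\lambda(w)}$ are the Bessel functions $J_n(2r)$, and $|J_n(2r)|\le|r|^{|n|}/|n|!$ for real $r$, see \cite[\S3.31]{Watson}. Hence, pointwise and for all $g\in l^2(\Z)$,
\begin{equation}\label{eq:kernel}
 |e^{ir\Delta}g|\le k_\rho*|g|\quad\text{if }|r|\le\rho,\qquad k_\rho(x):=\rho^{|x|}/|x|!\,.
\end{equation}

In this section $f$ is as in Theorem \ref{thm:general}. Put $u_r=e^{ir\Delta}f$ and
\[
 A(x):=\sup_{a\le r\le b}|u_r(x)|,\qquad S(t):=\sup_{x\in\Z}e^{t|x|}A(x).
\]

\begin{lem}\label{lem:weights}
There is a constant $K$ such that $S(t)\le\exp(Ke^t)$ for all $t\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:kernel}, $A\le k_\tau*|f|\in l^2(\Z)$. So $A$ tends to zero at infinity, and $|P(u_r)|\lesssim A^p$ for $r\in[a,b]$. Applying $e^{ir'\Delta}$, $r'\in[a,b]$, to \eqref{eq:DM-general} gives $A\lesssim k_L*A^p$.

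We use truncated exponential weights in the usual way. The function $W_n(x)=e^{t\min(|x|,n)}$ obeys $W_n(x)\le e^{t|x-y|}W_n(y)$, and $\sum_xk_L(x)e^{t|x|}\le2\exp(Le^t)$. Thus, with $C_0\ge1$ independent of $t$ and $n$,
\begin{equation}\label{eq:weighted}
 \|W_nA\|_\infty\le C_0\exp(Le^t)\|W_nA^p\|_\infty .
\end{equation}
Fix $t$ and choose $x_0$ such that $C_0\exp(Le^t)A(x)^{p-1}\le\frac12$ for $|x|>x_0$. The right hand side of \eqref{eq:weighted} is then at most $C_0\exp(Le^t+tx_0)\|A\|_\infty^p+\frac12\|W_nA\|_\infty$. Absorbing the last term and letting $n\to\infty$ shows $S(t)<\infty$. Now \eqref{eq:weighted} yields
\begin{equation}\label{eq:self-consistency}
 S(t)\le C_0\exp(Le^t)\,S(t/p)^p .
\end{equation}
Choose $t_0>0$ with $pe^{t/p}\le e^t/2$ for $t\ge t_0$, and $K\ge2(L+\ln C_0)$ with $S(t_0)\le e^K$. The claim holds on $[0,t_0]$ since $S$ is increasing. By \eqref{eq:self-consistency} it passes from $[0,p^jt_0]$ to $[0,p^{j+1}t_0]$ for each $j\ge0$.
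\end{proof}

In particular, $f=e^{-ia\Delta}u_a$ decays faster than any exponential, and
\[
 N:=\widehat f
\]
is holomorphic in $\C\setminus\{0\}$. By \eqref{eq:free}, the equation becomes
\begin{equation}\label{eq:N}
 \omega N(w)=\int e^{-r\lambda(w)}G_r(w)\,\mu(dr),\qquad G_r:=e^{2ir}\widehat{P(u_r)} .
\end{equation}

\begin{prop}[Growth bound]\label{prop:growth}
For $|w|\ge1$,
\begin{equation}\label{eq:growth}
 |N(w)|\le\exp\big(-a(\re w)_++b(\re w)_-+C|w|^{1/p}\big).
\end{equation}
\end{prop}

\begin{proof}
With $t=(1+\ln|w|)/p$, Lemma \ref{lem:weights} gives, uniformly in $r\in[a,b]$,
\[
 |G_r(w)|\lesssim\sum_xA(x)^p|w|^{|x|}\le S(t)^p\sum_xe^{-|x|}\le e^{C|w|^{1/p}} .
\]
Insert this into \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For large $x>0$, Cauchy's estimate on the circle $|w|=x/\tau$ and \eqref{eq:growth} give $|f(x)|\le(e\tau/x)^xe^{Cx^{1/p}}$. Stirling's formula finishes the proof for $x>0$. For $x<0$ use that $x\mapsto f(-x)$ is also a solution.
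\end{proof}

\section{Contour representation and the upper bound}\label{sec:upper}

From now on $f$ is a non-zero solution of the cubic equation \eqref{eq:DM}, so \eqref{eq:growth} holds with $p=3$. By the reflection $x\mapsto-x$ it is enough to study $x\to+\infty$. We will also use a second symmetry. Multiplication by $(-1)^x$ conjugates $\Delta$ to $-\Delta-4$, so \eqref{eq:DM} is invariant under
\begin{equation}\label{eq:symmetry}
 f(x)\mapsto(-1)^xf(x),\qquad\mu\mapsto\text{the image of $\mu$ under }r\mapsto-r .
\end{equation}
This replaces $N(w)$ by $N(-w)$ and $(a,b)$ by $(-b,-a)$. It does not change $L,\tau,\delta$, or $F$.

Put $N_1=N_2=N$ and $N_3(w)=\ol{N(\ol w)}$. For real $r$, the sequence $v_r(x)=e^{2ir}(-i)^xu_r(x)$ and its complex conjugate are the Laurent coefficients of $e^{r\lambda}N$ and $e^{r\lambda}N_3$, respectively. Since $G_r(w)=\sum_xv_r(x)^2\,\ol{v_r(x)}\,w^x$, we get
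\begin{equation}\label{eq:hadamard}
 G_r(w)=\frac1{(2\pi i)^2}\int_{|w_1|=|w_2|=1}\prod_{j=1}^3e^{r\lambda(w_j)}N_j(w_j)\,\frac{dw_1\wedge dw_2}{w_1w_2},\qquad w_3=\frac{w}{w_1w_2}.
\end{equation}

We now deform the torus. Fix a smooth $2\pi$-periodic function $\chi>0$ such that $\chi=\cos$ where $\cos\ge\frac1{27}$, and $\cos\le\chi\le\frac1{27}$ elsewhere. For $z=|z|e^{i\alpha}\ne0$ with $|\alpha|\le\pi/3$ and $\phi=(\phi_1,\phi_2)\in\T^2=(\R/2\pi\Z)^2$, put $\phi_3=-\phi_1-\phi_2$, $\chi_j=\chi(\alpha+\phi_j)$, and
\[
 Z_j:=ze^{i\phi_j}\frac{(\chi_1\chi_2\chi_3)^{1/3}}{\chi_j},\qquad
 \frac{dZ_1\wedge dZ_2}{Z_1Z_2}=:\calJ(\phi)\,d\phi_1\wedge d\phi_2 .
\]
Then $Z_1Z_2Z_3=z^3$ and $c|z|\le|Z_j|\le C|z|$. The function $\calJ$ depends only on $(\alpha,\phi)$ and is smooth.

Let $c_1,c_2,c_3$ be non-zero complex numbers. The map $\phi\mapsto(c_1Z_1,c_2Z_2)$ is homotopic in $(\C\setminus\{0\})^2$ to the unit torus, and the form in \eqref{eq:hadamard} is holomorphic there, hence closed. By Stokes' theorem,
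\begin{equation}\label{eq:contour}
 G_r(c_1c_2c_3z^3)=-\frac1{4\pi^2}\int_{\T^2}\prod_{j=1}^3e^{r\lambda(w_j)}N_j(w_j)\,\calJ(\phi)\,d\phi,\qquad w_j=c_jZ_j .
\end{equation}

\begin{lem}\label{lem:cycle}
{\rm(i)} One has $\sum_j(\re Z_j)_+\le3\re z$. If $|\alpha|<\pi/3$, equality holds only at $\phi=0$.

{\rm(ii)} One has $\calJ(0)=-\ol z/(z\cos^2\alpha)$ and, as $\phi\to0$,
\[
 Z_1+Z_2+Z_3=3z-\frac{\ol z}{2\cos^2\alpha}(\phi_1^2+\phi_2^2+\phi_3^2)+O(|z||\phi|^3).
\]
\end{lem}

\begin{proof}
(i) Since $\cos\le\chi$, we have $(\re Z_j)_+\le|z|(\chi_1\chi_2\chi_3)^{1/3}$. If $\cos(\alpha+\phi_k)<\frac1{27}$ for some $k$, then $(\chi_1\chi_2\chi_3)^{1/3}\le\frac13<\cos\alpha$. Otherwise each $\alpha+\phi_j$ has a representative $\theta_j\in(-\frac\pi2,\frac\pi2)$. Their mean $\theta$ lies in $\alpha+\frac{2\pi}3\Z$, so $|\alpha|\le|\theta|<\frac\pi2$. Strict concavity of $\ln\cos$ gives
\[
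 (\chi_1\chi_2\chi_3)^{1/3}\le\cos\theta\le\cos\alpha .
\]
If $|\alpha|<\pi/3$, equality forces $\theta_1=\theta_2=\theta_3=\alpha$.

(ii) Near $\phi=0$ we have $Z_j=ze^{\xi_j}$ with $\sum_j\xi_j=0$ and $\xi_j=(i+\tan\alpha)\phi_j+O(|\phi|^2)$. Both claims follow from $z(i+\tan\alpha)^2=-\ol z/\cos^2\alpha$.
\end{proof}

\begin{prop}[Refined growth bound]\label{prop:refined}
For $s=|s|e^{i\theta}$ with $|\theta|\le\pi/4$ and $|s|$ large,
\[
 |N(\pm s)|\le\delta(|s|/2)\exp\Big(\tau\re s+3L|s|^{1/3}\cos\frac{\pi-|\theta|}3+C|s|^{1/9}\Big).
\]
\end{prop}

\begin{proof}
By \eqref{eq:symmetry} it suffices to treat $N(-s)$. Write $-s=z^3$ with $|\arg z|=(\pi-|\theta|)/3$. For $r\in[a,b]$, \eqref{eq:growth} gives
\[
 |e^{r\lambda(Z_j)}N_j(Z_j)|\le\exp\big(L(\re Z_j)_++(b-r)|Z_j|+C|z|^{1/3}\big).
\]
So by \eqref{eq:contour} with $c_j=1$ and Lemma \ref{lem:cycle}(i),
\[
 |e^{-r\lambda(-s)}G_r(-s)|\le\exp\big(r\re s+C(b-r)|z|+3L\re z+C|z|^{1/3}\big).
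\]
For large $|s|$,
\[
 r\re s+C(b-r)|z|\le\tau\re s-(\tau-r)(\re s-C|z|)\le\tau\re s-(\tau-|r|)|s|/2 .
\]
Now integrate over $r$ in \eqref{eq:N}.
\end{proof}

To return to $f$ we interpolate the Laurent coefficients of $N$ by holomorphic functions. For $X>0$ let $\gamma_X$ be the half circle $|s|=X/\tau$, $\re s\ge0$, oriented upwards. For $\re y>0$ put
\begin{equation}\label{eq:Theta}
 \Theta_X^\pm(y):=\frac{\Gamma(y+1)}{2\pi i}\int_{\gamma_X}\big(N(s)\pm N(-s)\big)(\tau s)^{-y}\,\frac{ds}s,
\end{equation}
with the principal branch of the power. Cauchy's formula shows that for integers $x>0$
\begin{equation}\label{eq:interpolation}
 F(x)=|\Theta_X^+(x)|\ \text{ if $x$ is even},\qquad F(x)=|\Theta^-_X(x)|\ \text{ if $x$ is odd}.
\end{equation}

\begin{lem}\label{lem:Theta}
There are $\veps_0\in(0,\frac1{20})$ and $c_0,C>0$ such that the following holds for all large $X$.

{\rm(i)} If $0\le\veps\le\veps_0$ and $y\in\C$, $|y-X|\le\veps X$, then
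\[
 |\Theta_X^\pm(y)|\le\delta\Big(\frac X{4\tau}\Big)\exp\big((\beta+C\veps)X^{1/3}+CX^{1/9}\big).
\]

{\rm(ii)} If $a+b\ne0$, then $\big||\Theta^+_X(x)|-|\Theta_X^-(x)|\big|\le e^{-c_0X}$ for real $x$ with $|x-X|\le\veps_0X$.
\end{lem}

\begin{proof}
(i) Write $y=|y|e^{i\vartheta}$, so $|\vartheta|\le2\veps$. Deform $\gamma_X$ into $\gamma_{|y|}$ together with two segments of the imaginary axis. By Stirling's formula, $|\Gamma(y+1)|\lesssim X^{1/2}|e^{y\ln y-y}|$. On the segments this gives $|\Gamma(y+1)(\tau s)^{-y}|\lesssim X^{1/2}e^{-X+C\veps X}$. By \eqref{eq:growth}, they contribute at most $e^{-cX}$ if $\veps_0$ is small.

On $\gamma_{|y|}$ write $\tau s=|y|e^{i\theta}$ with $|\theta|\le\pi/2$. By Taylor's formula for the cosine,
\begin{align*}
 |\Gamma(y+1)(\tau s)^{-y}e^{\tau s}|
 &\lesssim X^{1/2}\exp\big(|y|(\cos\theta-\cos\vartheta+(\theta-\vartheta)\sin\vartheta)\big)\\
 &\le X^{1/2}e^{-cX(\theta-\vartheta)^2}.
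\end{align*}
Since $|N(\pm s)|\le\exp(\tau\re s+CX^{1/3})$, the part $|\theta|\ge\pi/4$ also contributes at most $e^{-cX}$. For $|\theta|\le\pi/4$, Proposition \ref{prop:refined} and $3\cos\frac{\pi-|\theta|}3\le\frac32+|\theta|$ give
\[
 |e^{-\tau s}N(\pm s)|\le\delta\Big(\frac X{4\tau}\Big)\exp\big((\beta+C\veps+C|\theta-\vartheta|)X^{1/3}+CX^{1/9}\big).
\]
The expression $C|\theta-\vartheta|X^{1/3}-cX(\theta-\vartheta)^2$ is bounded above, and $e^{-cX}\le\delta(X/(4\tau))$ for large $X$. This proves (i).

(ii) Suppose $|a|<\tau$. On $\gamma_x$ we have $|\Gamma(x+1)(\tau s)^{-x}|\lesssim X^{1/2}e^{-x}$ and, by \eqref{eq:growth}, $|N(s)|\le\exp(|a|x/\tau+CX^{1/3})$. So the term $N(s)$ contributes at most $e^{-cX}$ to \eqref{eq:Theta}. If $|b|<\tau$, the same holds for the term $N(-s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
Take $\veps=0$ and $y=X=x$ in Lemma \ref{lem:Theta}(i). By \eqref{eq:interpolation}, for all large $x$,
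\begin{equation}\label{eq:upper}
 F(x)\le\delta\Big(\frac x{4\tau}\Big)\exp\big(\beta x^{1/3}+Cx^{1/9}\big).
\end{equation}
Since $\delta\le1$, the claim follows.
\end{proof}

\section{Saddle point asymptotics and the lower bound}\label{sec:lower}

We use the following classical consequence of the Riesz representation of subharmonic functions in a half-plane, see \cite[Section 16.1]{Hormander}.

\begin{lem}\label{lem:halfplane}
Let $\Phi\not\equiv0$ be bounded and holomorphic in $\re w>1$. Then there is $\sigma\ge0$ such that $|\Phi(w)|\lesssim e^{-\sigma\re w}$ for $\re w>1$ and, as $T\to\infty$, $T^{-1}\ln|\Phi(Tz)|\to-\sigma\re z$ in $L^1_{\rm loc}(\{\re z>0\})$.
\end{lem}

By \eqref{eq:growth}, the lemma applies to $N(w)\exp(aw-Cw^{1/3})$ and to $N(-w)\exp(-bw-Cw^{1/3})$ for large $C$. We obtain real numbers $a'\ge a$ and $b'\le b$ such that
\begin{gather}
 |N(w)|\le\exp\big(-a'(\re w)_++b'(\re w)_-+C|w|^{1/3}\big)\quad\text{for }|w|\ge1,\label{eq:true-growth}\\
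 T^{-1}\ln|N(Tz)|\to-a'(\re z)_++b'(\re z)_-\quad\text{in }L^1_{\rm loc}(\{\re z\ne0\}).\label{eq:true-limit}
\end{gather}
In the strip $|\re w|\le1$, the bound \eqref{eq:true-growth} follows directly from \eqref{eq:growth}. The mean of $\ln|N|$ over $|w|=T$ is a finite convex function of $\ln T$, so it is at least $-C\ln T$ for large $T$. By \eqref{eq:true-growth} it is at most $(b'-a')T/\pi+CT^{1/3}$. Therefore
\begin{equation}\label{eq:order}
 a\le a'\le b'\le b .
\end{equation}

We will compare $N$ with the Laplace transform of $\mu$. Put
\[
 m(s):=\int e^{rs}\mu(dr),\qquad\Phi_0(s):=e^{-bs}m(s),\qquad\Phi_j(w):=e^{a'w}N_j(w)\quad(j=1,2,3).
\]
Then $|\Phi_0|\le1$ in the right half-plane. Since $b\in\supp\mu$, the function $\Phi_0$ does not decay exponentially on the positive axis. So Lemma \ref{lem:halfplane} and \eqref{eq:true-limit} give
\begin{equation}\label{eq:type-zero}
 T^{-1}\ln|\Phi_j(Tz)|\to0\quad\text{in }L^1_{\rm loc}(\{\re z>0\}),\qquad j=0,1,2,3 .
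\end{equation}

Let $B$ be the closed disc of radius $\frac1{100}$ about $z_*=e^{7\pi i/24}$. It lies in the sector $\pi/4<\arg z<\pi/3$, and $-z^3$ is within $\frac1{25}$ of $e^{-i\pi/8}$ for $z\in B$. The following proposition is the key to all our lower bounds.

\begin{prop}[Saddle point asymptotics]\label{prop:saddle}
Assume that $\ell:=b-a'>0$. Then, as $R\to\infty$,
\[
 \frac1R\ln\bigg|\frac{N(R^3z^3)}{m(-R^3z^3)}\bigg|\to3\ell\re z\quad\text{in measure on }B .
\]
\end{prop}

For the proof we need to know that, near most points of modulus about $T$, a function with the property \eqref{eq:type-zero} looks like a pure exponential on the scale $\sqrt T$.

\begin{lem}[Contact points]\label{lem:contact}
Let $\Phi$ be holomorphic in the right half-plane and assume that $T^{-1}\ln|\Phi(Tz)|\to0$ in $L^1_{\rm loc}(\{\re z>0\})$. Let $B'$ be a closed disc of radius $\rho$ whose concentric double $2B'$ lies in $\{\re z>0\}$. Then for large $T$ there are $\veps_T>0$, a compact set $\calK_T\subset B'$, and a function $g_T:\C\to\C$ with the following properties.

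{\rm(i)} As $T\to\infty$, the quantities $\veps_T$, $|B'\setminus\calK_T|$, $\sup|g_T|$, and the Lipschitz constant of $g_T$ tend to zero.

{\rm(ii)} For $z\in\calK_T$ one has $\big|\ln|\Phi(Tz)|\big|\le\veps_TT$ and
\begin{equation}\label{eq:contact}
 \Phi(Tz+h)=\Phi(Tz)\,e^{g_T(z)h}E(h),\qquad|E(h)|\le e^{\veps_T|h|^2/T}\quad\text{for }|h|\le\rho T .
\end{equation}

{\rm(iii)} For each fixed $M$, $E(h)\to1$ uniformly in $z\in\calK_T$ and $|h|\le M\sqrt T$.
\end{lem}

The proof of this lemma is given at the end of the section.

\begin{proof}[Proof of Proposition \ref{prop:saddle}]
Let $B_0$ be the closed disc of radius $\frac1{10}$ about $e^{-i\pi/8}$, and let $B_1=B_2=B_3$ be the closed disc of radius $\frac1{10}$ about $z_*$. Apply Lemma \ref{lem:contact} to $\Phi_0$ on $B_0$ with $T=R^3$, and to $\Phi_j$ on $B_j$ with $T=R$ for $j=1,2,3$. Denote the resulting sets and functions by $\calK_j$, $g_j$, $E_j$. All error terms below refer to $R\to\infty$ and are uniform in $z$.

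\smallskip\noindent
\emph{Step 1: Choice of the saddle.} For $z\in B$ put $z_0=-z^3$. For $(z_1,z_2,z_3)\in\C^3$ put
\[
 \ell_j:=\ell+g_0(z_0)+g_j(z_j)\quad(j=1,2,3),\qquad\ell_*:=(\ell_1\ell_2\ell_3)^{1/3},
\]
with the principal root. These four numbers are $\ell+o(1)$. Consider the system
\begin{equation}\label{eq:fixed-point}
 z_j=z\,\ell_*/\ell_j,\qquad j=1,2,3 .
\end{equation}
By Lemma \ref{lem:contact}(i), the functions $z(\ell_*/\ell_j-1)$ on $B\times\C^3$ have supremum and Lipschitz constant $o(1)$. By the contraction principle, \eqref{eq:fixed-point} has a unique solution $z_j=z_j(z)$ for large $R$, and $z_j(z)-z$ has supremum and Lipschitz constant $o(1)$ on $B$. Hence, for $j=0,1,2,3$, the map $z\mapsto z_j$ sends $B$ injectively into $B_j$, and its inverse has a bounded Lipschitz constant. Since $|B_j\setminus\calK_j|\to0$, the set
\[
 \calG_R:=\{z\in B:\ z_j\in\calK_j\text{ for }j=0,1,2,3\}
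\]
satisfies $|B\setminus\calG_R|\to0$. From now on let $z\in\calG_R$.

\smallskip\noindent
\emph{Step 2: Integration over $r$.} Put $s=R^3z_0=-R^3z^3$ and $w_j=R(\ell_*/\ell_j)Z_j$. Then $w_1w_2w_3=-s$ and $w_j=RZ_j+o(R)$, and $w_j=Rz_j$ at $\phi=0$. By \eqref{eq:N}, \eqref{eq:contour}, and Fubini's theorem,
\[
 \omega N(-s)=-\frac1{4\pi^2}\int_{\T^2}m\Big(\lambda(s)+\sum_{j=1}^3\lambda(w_j)\Big)\prod_{j=1}^3N_j(w_j)\,\calJ(\phi)\,d\phi .
\]
The argument of $m$ is $s+h$ with $h=w_1+w_2+w_3+O(1/R)$. Since $|h|\lesssim R\le\sqrt{R^3}$, Lemma \ref{lem:contact}(iii) for $\Phi_0$ gives
\[
 m(s+h)=(1+o(1))\,m(s)\,e^{(b+g_0(z_0))(w_1+w_2+w_3)}
\]
uniformly in $\phi$. Also $m(s)\ne0$. Thus
\begin{equation}\label{eq:reduced}
 \frac{\omega N(-s)}{m(s)}=-\frac1{4\pi^2}\int_{\T^2}(1+o(1))\,\Pi(\phi)\calJ(\phi)\,d\phi,
\end{equation}
where
\[
 \Pi(\phi):=\prod_{j=1}^3e^{(b+g_0(z_0))w_j}N_j(w_j)=\prod_{j=1}^3e^{(\ell+g_0(z_0))w_j}\Phi_j(w_j).
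\]
By Lemma \ref{lem:contact}(ii),
\begin{equation}\label{eq:Pi0}
 \ln|\Pi(0)|=3\ell R\re z+o(R).
\end{equation}

\smallskip\noindent
\emph{Step 3: The neighborhood of the saddle.} Let $\eta>0$ be small and independent of $R$ and $z$. For $|\phi|\le\eta$ we have $h_j:=w_j-Rz_j=O(R|\phi|)$, so \eqref{eq:contact} applies. By \eqref{eq:fixed-point}, $\ell_jh_j=R\ell_*(Z_j-z)$. Hence
\[
 \frac{\Pi(\phi)}{\Pi(0)}=\exp\big(R\ell_*(Z_1+Z_2+Z_3-3z)\big)\prod_{j=1}^3E_j(h_j).
\]
Here $\ell_*=\ell+o(1)$ and $|E_j(h_j)|\le\exp(o(1)R|\phi|^2)$. By Lemma \ref{lem:cycle}(ii) we can therefore fix $\eta$ such that $|\Pi(\phi)/\Pi(0)|\le e^{-cR|\phi|^2}$ for $|\phi|\le\eta$ and large $R$. Moreover, by Lemma \ref{lem:contact}(iii),
\[
 \frac{\Pi(\psi/\sqrt R)}{\Pi(0)}=\exp\Big(-\frac{\ell\,\ol z}{2\cos^2\alpha}\big(\psi_1^2+\psi_2^2+(\psi_1+\psi_2)^2\big)\Big)+o(1)
\]
uniformly for $\psi$ in bounded subsets of $\R^2$, where $\alpha=\arg z$. The integral of this Gaussian over $\R^2$ is $2\pi\cos^2\alpha/(\sqrt3\,\ell\,\ol z)$. Dominated convergence and the value of $\calJ(0)$ give
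\[
 \int_{|\phi|\le\eta}(1+o(1))\,\Pi(\phi)\calJ(\phi)\,d\phi=-(1+o(1))\frac{2\pi\,\Pi(0)}{\sqrt3\,\ell Rz}.
\]

\smallskip\noindent
\emph{Step 4: The rest of the torus.} By \eqref{eq:true-growth} and $b'\le b$,
\[
 |\Pi(\phi)|\le\exp\Big(\ell R\sum_{j=1}^3(\re Z_j)_++o(R)\Big).
\]
By Lemma \ref{lem:cycle}(i) and compactness, $\sum_j(\re Z_j)_+\le3\re z-c$ for $z\in B$ and $\phi$ outside the $\eta$-neighborhood of $0$. For such $\phi$, \eqref{eq:Pi0} yields $|\Pi(\phi)|\le e^{-cR}|\Pi(0)|$. So \eqref{eq:reduced} becomes
\[
 \frac{\omega N(-s)}{m(s)}=(1+o(1))\frac{\Pi(0)}{2\pi\sqrt3\,\ell Rz},\qquad z\in\calG_R .
\]
Together with \eqref{eq:Pi0} and $|B\setminus\calG_R|\to0$, this proves the proposition.
\end{proof}

\begin{cor}[No cancellation at the endpoints]\label{cor:endpoints}
One has $a'=a$ and $b'=b$. In particular, Proposition \ref{prop:saddle} holds with $\ell=L$.
\end{cor}

\begin{proof}
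Suppose $b'<b$. Then $\ell\ge b-b'>0$ by \eqref{eq:order}. Proposition \ref{prop:saddle} shows that $R^{-3}\ln|N(R^3z^3)/m(-R^3z^3)|\to0$ in measure on $B$. By \eqref{eq:true-limit} and \eqref{eq:type-zero} the limit is $(b'-b)\re(-z^3)<0$, a contradiction. Thus $b'=b$, and $a'=a$ follows by the symmetry \eqref{eq:symmetry}.
\end{proof}

\begin{prop}[Lower bound along a sequence]\label{prop:sequence}
For every large $Y$ there is an integer $X=(1+o(1))Y$ with $\ln F(X)\ge-o(Y)$. If \eqref{eq:H} holds, one can choose $X$ such that $\ln F(X)\ge(\beta-o(1))Y^{1/3}$.
\end{prop}

\begin{proof}
Let $T=Y/\tau$. We first find $w$ with $|w|=(1+o(1))T$ and
\begin{equation}\label{eq:large-point}
 \ln|N(w)|\ge\tau|w|+q,
\end{equation}
where $q=-o(T)$ in general, and $q=(\frac32L-o(1))T^{1/3}=(\beta-o(1))Y^{1/3}$ under \eqref{eq:H}. The general case follows from \eqref{eq:true-limit} and Corollary \ref{cor:endpoints}: choose $w/T$ near $-1$ if $b=\tau$, and near $1$ if $a=-\tau$.

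Assume \eqref{eq:H} and put $R=T^{1/3}$. We have $e^{\tau T}\delta(T)\le m(T)+m(-T)$. By \eqref{eq:symmetry} it suffices to let $T\to\infty$ through values with $m(T)\ge m(-T)$. Then $e^{bT}\ge m(T)\ge e^{\tau T-o(R)}$, which forces $b=\tau$. The functions $\sigma\mapsto R^{-1}\ln|\Phi_0(T\sigma)|$ are subharmonic and non-positive in the right half-plane, and they tend to zero at $\sigma=1$. By the sub-mean value inequality they tend to zero in $L^1$ on the disc $|\sigma-1|\le\frac12$, which contains $-z^3$ for all $z\in B$. Combining this with Proposition \ref{prop:saddle}, we see that the subharmonic functions
\[
 V_R(z):=R^{-1}\ln\big|e^{\tau R^3z^3}N(R^3z^3)\big|-3L\re z
\]
tend to zero in measure on $B$. On the other hand, Proposition \ref{prop:refined} gives $V_R\le o(1)$ on
\[
 \Omega:=\{z:\ \tfrac12\le|z|\le2,\ \tfrac\pi4\le\arg z\le\tfrac\pi3\}.
\]
For fixed small $\eta>0$, the harmonic measure in $\Omega$ of the boundary segment $I_\eta=\{te^{i\pi/3}:|t-1|\le\eta\}$ is bounded below on $B$. The two-constants theorem therefore yields $\liminf\max_{I_\eta}V_R\ge0$. Letting $\eta\to0$ slowly, we find $t=1+o(1)$ with $V_R(te^{i\pi/3})\ge-o(1)$. This is \eqref{eq:large-point} for $w=-t^3T$.

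Finally,
\[
 |N(w)|\le C+\sum_{x\ge0}F(x)\frac{(\tau|w|)^x}{x!}.
\]
Fix $\eta>0$. We have $\tau|w|=(1+o(1))Y$, and $F(x)\le e^{o(x)}$ by \eqref{eq:upper}. The Chernoff bound for the Poisson distribution shows that the terms with $|x-Y|>\eta Y$ add up to at most $e^{\tau|w|-c_\eta Y}$ for some $c_\eta>0$. The other terms add up to at most $e^{\tau|w|}\max_{|x-Y|\le\eta Y}F(x)$. Since $q=o(Y)$, \eqref{eq:large-point} shows that this maximum is at least $e^q/2$ for large $Y$. Again let $\eta\to0$ slowly.
\end{proof}

We now supply the postponed proof.

\begin{proof}[Proof of Lemma \ref{lem:contact}]
Let $U(z)=T^{-1}\ln|\Phi(Tz)|$. By the sub-mean value inequality, $U\le o(1)$ on $2B'$. Choose $\veps=\veps_T\to0$ so slowly that $U\le\veps^3$ on $2B'$ and $\int_{2B'}|U|<\pi\veps^5$. Then every disc of radius $\veps$ with center $\zeta\in B'$ contains a point where $U>-\veps^3$.

Let $\calK'$ be the set of points at which, for some $\zeta\in B'$, the function $z\mapsto U(z)-\veps|z-\zeta|^2$ attains its maximum over $2B'$. This set is compact since $e^U$ is continuous. Each such maximum is at least $-2\veps^3$. So a maximizer $z$ obeys $|U(z)|\le2\veps^3$ and $|z-\zeta|\le2\veps$. In particular, it is an interior point of $2B'$, and $g(z):=\Phi'(Tz)/\Phi(Tz)$ is holomorphic near it. Since
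\[
 U(z+h)=U(z)+\re\big(g(z)h+\tfrac12g'(z)h^2\big)+O(|h|^3),
\]
the first and second order conditions for a maximum read
\[
 g(z)=2\veps\,\ol{(z-\zeta)},\qquad|g'(z)|\le2\veps .
\]
Hence $|g|\le4\veps^2$ on $\calK'$. Moreover, the map $z\mapsto z-\ol{g(z)}/(2\veps)$ sends $\calK'$ onto $B'$, and its Jacobian $1-|g'|^2/(4\veps^2)$ lies in $[0,1]$ on $\calK'$. The area formula gives $|\calK'|\ge|B'|$. As $\calK'$ lies within distance $2\veps$ of $B'$, the set $\calK_T:=\calK'\cap B'$ satisfies $|B'\setminus\calK_T|=O(\veps)$.

For $z\in\calK_T$ let $H_z(y):=U(z)+\re(g(z)(y-z))$. The maximum property can be rewritten as
\begin{equation}\label{eq:paraboloid}
 U(y)\le H_z(y)+\veps|y-z|^2\quad\text{for all }y\in2B' .
\end{equation}
With $y=z+h/T$ this gives (ii), provided that $g_T=g$ on $\calK_T$. Since $E(0)=1$ and $|E|\le e$ on the disc of radius $\min(\sqrt{T/\veps},\rho T)$, the Schwarz lemma gives (iii).

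It remains to estimate the Lipschitz constant of $g$ on $\calK_T$. Let $z,z'\in\calK_T$, $d=|z-z'|>0$, and $G=|g(z)-g(z')|$. If $d>\rho/2$, then $G\le16\veps^2d/\rho$. So let $d\le\rho/2$. The affine function $H=H_z-H_{z'}$ has a gradient of length $G$. Exchanging $z$ and $z'$ if necessary, we may assume $H(z)+H(z')\ge0$, and then $H(z)\ge-Gd/2$. On the circle of radius $2d$ about $z$, which lies in $2B'$, \eqref{eq:paraboloid} for $z$ and $z'$ gives
\[
 U\le\min(H_z,H_{z'})+9\veps d^2=H_z-H_++9\veps d^2 .
\]
The mean of $H_z$ over this circle is $U(z)$. Since $U$ is subharmonic, the mean of $H_+$ is at most $9\veps d^2$. But $H\ge H(z)+Gd\ge Gd/2$ on one third of the circle. Thus $G\le54\veps d$.

So $g$ is $O(\veps)$-Lipschitz on $\calK_T$. Extend its real and imaginary parts to $\C$ with the same Lipschitz constants and truncate them at $\pm4\veps^2$. The resulting function $g_T$ satisfies (i).
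\end{proof}

\section{Asymptotics on a set of density one}\label{sec:density}

To spread the lower bound of Proposition \ref{prop:sequence} to most integers we use a lattice version of the classical minimum modulus estimate, compare \cite[Lecture 11]{Levin}.

\begin{lem}\label{lem:counting}
Let $X\in\R$ and $\rho\ge1$. Let $\Theta$ be holomorphic near the disc $|y-X|\le4\rho$, with $|\Theta|\le e^M$ on this disc and $|\Theta(X)|\ge e^{M-K}$. Then, with an absolute constant $C$ and for all $\Lambda>0$,
\[
 \#\{x\in\Z:\ |x-X|\le\rho,\ |\Theta(x)|<e^{M-\Lambda}\}\le CK(1+\rho/\Lambda).
\]
\end{lem}

\begin{proof}
We may assume $M=0$. Let $y_1,\dots,y_n$ be the zeros of $\Theta$ in $|y-X|\le2\rho$, with multiplicity. Jensen's formula gives $n\ln2\le K$. Divide $\Theta$ by the Blaschke product of the disc of radius $4\rho$ with these zeros. The quotient is bounded by $1$, has no zeros in $|y-X|\le2\rho$, and has modulus at least $e^{-K}$ at $X$. By Harnack's inequality its modulus is at least $e^{-3K}$ for $|y-X|\le\rho$. There the $j$-th Blaschke factor has modulus at least $|y-y_j|/(5\rho)$, so
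\[
 0\le-\ln|\Theta(y)|\le3K+\sum_{j=1}^n\ln\frac{5\rho}{|y-y_j|}.
\]
Discard the at most $2n$ integers at distance less than $1$ from a zero. For $t\ge1$, at most $3t$ integers lie within distance $t$ of $y_j$. So the sum of $\ln(5\rho/|x-y_j|)$ over the remaining integers $x\in[X-\rho,X+\rho]$ is at most $\int_1^{5\rho}3\,dt\le15\rho$. The sum of $-\ln|\Theta(x)|$ over these integers is therefore at most $CK\rho$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Fix $0<\veps\le\veps_0/4$. For large $Y$ let $X$ be the integer from Proposition \ref{prop:sequence}. Let $\Theta=\Theta_X^+$ if $X$ is even and $\Theta=\Theta_X^-$ if $X$ is odd, so that $|\Theta(X)|=F(X)$. Put $\rho=\veps X$. By Lemma \ref{lem:Theta}(i), for large $Y$,
\[
 |\Theta(y)|\le e^M\quad\text{for }|y-X|\le4\rho,\qquad M:=(\beta+C_1\veps)X^{1/3},
\]
where $C_1>0$ does not depend on $\veps$. Let $I_Y=[Y,(1+\veps/2)Y]\cap\Z$. For $x\in I_Y$ and large $Y$, both $x$ and $x+1$ are within distance $\rho$ of $X$, and
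\begin{equation}\label{eq:Fstar}
 F_*(x)\ge\min\big(|\Theta(x)|,|\Theta(x+1)|\big)-e^{-c_0X}.
\end{equation}
If $a+b=0$, this follows from \eqref{eq:interpolation}, since $x$ or $x+1$ has the parity of $X$. If $a+b\ne0$, it follows from \eqref{eq:interpolation} and Lemma \ref{lem:Theta}(ii).

Let $0<\kappa<c_0$. Lemma \ref{lem:counting} applies with $K=o(X)$ and $\Lambda=\kappa X/2$. With \eqref{eq:Fstar} it shows that $F_*(x)\ge e^{-\kappa x}$ for all but $o(Y)$ points of $I_Y$. Summing over a geometric sequence of $Y$ with ratio $1+\veps/2$, we see that $\{x>0:F_*(x)<e^{-\kappa x}\}$ has density zero.

For any countable family of sets of density zero there is a set of density zero which contains all but finitely many points of each of them. Apply this to a sequence $\kappa\to0$. Together with part (i) and the reflection $x\mapsto-x$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
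Assume \eqref{eq:H}. Keep the notation of the previous proof, with $X$ from the second part of Proposition \ref{prop:sequence}. Let $0<\kappa<\beta$. For large $Y$, Lemma \ref{lem:counting} applies with $K=2C_1\veps X^{1/3}$ and $\Lambda=\kappa X^{1/3}/2$. By \eqref{eq:Fstar}, all but $C\veps^2Y/\kappa+o(Y)$ points $x\in I_Y$ satisfy
\[
 F_*(x)\ge\tfrac12\exp\big((\beta-\kappa/2)X^{1/3}\big)\ge\exp\big((\beta-\kappa)x^{1/3}\big).
\]
The last inequality holds for large $Y$ if $\veps$ is small in terms of $\kappa$. So the set $\{x>0:\ln F_*(x)<(\beta-\kappa)x^{1/3}\}$ has upper density at most $C\veps/\kappa$, with $C$ independent of $\veps$. Letting $\veps\to0$ shows that it has density zero. Now \eqref{eq:second} follows as in the previous proof, using Theorem \ref{thm:main}(i) for the upper bound.

Conversely, assume \eqref{eq:second}. Since $\delta$ is decreasing, \eqref{eq:upper} also holds for $F_*$, with a larger $C$. Hence $\ln\delta(x/(4\tau))\ge-o(x^{1/3})$ as $x\to+\infty$ outside $\calE$. For large $s$ the interval $[4\tau s,8\tau s]$ contains an integer $x\notin\calE$, and then
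\[
 0\ge\ln\delta(s)\ge\ln\delta\big(x/(4\tau)\big)\ge-o(s^{1/3}).
\]
This is \eqref{eq:H}.
\end{proof}

\end{document}
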